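\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\vs}{\mathbf{s}}
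\newcommand{\vb}{\mathbf{b}}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[Limit sets of bounded orbits]{Limit sets of bounded orbits\\ on fractals and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37A17; 11J83, 28A80, 37D40}
\keywords{homogeneous flows, bounded orbits, limit sets, self-similar sets, badly approximable vectors}

\begin{document}

\begin{abstract}
Let $X=G/\Gamma$ be a noncompact finite-volume quotient of a simple Lie group, and let $F$ be a one-parameter subgroup that is $\Ad$-diagonalizable over $\R$. We write the set of points with bounded $F$-orbit as an increasing union of compact sets, and show that these are the exact limit sets of many trajectories starting from any sufficiently equidistributed subset of an unstable leaf. In particular, let $\cM$ be a self-similar subset of $\R^d$ not lying in a hyperplane, or a planar $C^2$ curve with nonvanishing curvature. Then for every compact invariant set $B$ of lattices, the badly approximable points of $\cM$ whose trajectories accumulate on all of $B$ have full Hausdorff dimension in $\cM$. For whole unstable leaves, our result removes the loss of dimension from a theorem of Einsiedler, Kleinbock and Rao for these flows.
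\end{abstract}

\maketitle

\section{Introduction}

Let $F=\{g_t:t\in\R\}$ be a continuous flow on a locally compact metric space $X$, with rays $F_+$ and $F_-$. Denote by $\omega(x)$ the set of limit points of $g_tx$ as $t\to+\infty$. As in \cite{EKR}, let $A(F_+,y)$ be the set of $x$ with $y\in\omega(x)$. Let $E(F_+,\infty)$ and $E(F,\infty)$ be the sets of points whose forward orbit, respectively whole orbit, is relatively compact. A point $x$ lies in $E(F_+,\infty)$ exactly when $\omega(x)$ is nonempty and compact, and $\omega(x)$ is then an invariant subset of $E(F,\infty)$. We ask the converse question: which compact invariant sets are seen by bounded trajectories, and from which starting points?

Call a subset of a space $\cM$ \textsl{thick} in $\cM$ if it meets every nonempty open subset in Hausdorff dimension $\dim\cM$. For mixing diagonalizable flows on homogeneous spaces $E(F_+,\infty)$ is thick \cite{KM1}, and in many cases it is winning for Schmidt's game, see \cite{AGK,Wu}. Limit points cannot be prescribed by a measure argument or by a game: bounded orbits form a null set, and orbits that miss a given point form a winning set \cite{AGK}. Kleinbock and Rao \cite{KR} solved the problem for $\SL_2(\R)/\SL_2(\Z)$ using continued fractions. The best general result so far is due to Einsiedler, Kleinbock and Rao.

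\begin{thm}[{\cite[Theorems 1.3 and 1.4]{EKR}}]\label{thm:EKR}
Let $\Gamma$ be a non-uniform lattice in a Lie group $G$ with discrete center. Let $F$ be a mixing flow on $X=G/\Gamma$ that is $\Ad$-diagonalizable over $\mathbb C$, with neutral subgroup $Z$. For $y\in E(F,\infty)$, the set $A(F_+,y)\cap E(F_+,\infty)$ meets every nonempty open set in dimension at least $\dim X-\dim Z+1$. If $\dim Z=1$, a thick set of bounded trajectories accumulates on all of any given compact invariant set.
\end{thm}

The proof slides a point along its unstable leaf until it lies exactly on the center-stable leaf of a point of $Fy$. This leaves an error in $Z$, and it needs the whole unstable leaf. Both features matter in Diophantine approximation, where the starting points are given. Take $X=\SL_{d+1}(\R)/\SL_{d+1}(\Z)$, and for $\vs\in\R^d$ put
\begin{equation}\label{eq:dani}
g_t=\begin{bmatrix}e^{t/(d+1)}I_d&0\\0&e^{-dt/(d+1)}\end{bmatrix},\qquad
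u(\vs)=\begin{bmatrix}I_d&\vs\\0&1\end{bmatrix},\qquad x_\vs=u(\vs)\Z^{d+1}.
\end{equation}
By Dani's correspondence \cite{Da}, $\vs$ belongs to the set $\BA$ of badly approximable vectors if and only if $F_+x_\vs$ is bounded. Here $\dim Z=d^2$, so for $d\ge2$ Theorem \ref{thm:EKR} does not give a single $\vs\in\BA$ with $y\in\omega(x_\vs)$. Moreover, the classical problems of Mahler and Davenport confine $\vs$ to a Cantor set or a curve. Such a set will in general miss the countably many points of the leaf that the method requires. It is known that $\BA$ has full dimension in self-similar sets with the open set condition that span $\R^d$ \cite{KW,KTV} and in nondegenerate curves \cite{BV,Ber}, but those constructions do not prescribe limit points.

Our first theorem prescribes them on such sets.

\begin{thm}\label{thm:main}
Let $X$ and $F$ be as in \eqref{eq:dani}, and let $\cM\subset\R^d$ be either
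\begin{itemize}
\item the attractor of a finite family of contracting similarities, not contained in an affine hyperplane (no separation condition is imposed); or
\item for $d=2$, a $C^2$ curve with nowhere vanishing curvature.
\end{itemize}
Then for every compact $F$-invariant set $B\subset X$, the set
\[
\{\vs\in\BA\cap\cM:\ B\subset\omega(x_\vs)\}
\]
is thick in $\cM$.
\end{thm}

For example, fix $N$ and consider the numbers in the middle-third Cantor set whose partial quotients are bounded and contain every finite word in the letters $1,\dots,N$. They form a set of dimension $\log2/\log3$.

Theorem \ref{thm:main} follows at once from parts (i) and (iii) of the next result. It determines the limit sets exactly, and the same sets serve for every $\cM$. We say that a statement holds \textsl{for large $U$} if it holds for all bounded open sets $U\subset X$ that contain a certain compact set.

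\begin{thm}\label{thm:exact}
Let $G$ be a connected simple Lie group with finite center, $\Gamma$ a non-uniform lattice and $X=G/\Gamma$. Let $g_t=\exp(ta)$, where $a\neq0$ and $\ad a$ is diagonalizable over $\R$, and let $H$ and $Z$ be the expanding and neutral subgroups. To each bounded open $U\subset X$ one can attach a compact $F$-invariant set $Y_U\subset\overline U$, increasing with $U$, with the following properties.
\begin{itemize}
\item[\rm(i)] Every compact $F$-invariant set is contained in $Y_U$ for large $U$.
\item[\rm(ii)] Let $x_0\in X$, let $V\subset H$ be nonempty and open, and let $\eps>0$. For large $U$,
\[\dim\{h\in V:\omega(hx_0)=Y_U\}\ge\dim H-\eps.\]
\item[\rm(iii)] In the setting of Theorem \ref{thm:main}, let $V\subset\cM$ be nonempty and relatively open, and let $\eps>0$. For large $U$,
\[\dim\{\vs\in V:\omega(x_\vs)=Y_U\}\ge\dim\cM-\eps.\]
\item[\rm(iv)] If $Z$ has no bounded orbit in $X$, then $Y_U$ meets $\partial U$ for large $U$.
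\end{itemize}
\end{thm}

For these flows both conclusions of Theorem \ref{thm:EKR} now hold in their strongest form, whatever the dimension of $Z$.

\begin{cor}
Let $X$ and $F$ be as in Theorem \ref{thm:exact}, and let $B$ be compact and $F$-invariant. The set of $x\in E(F_+,\infty)$ with $B\subset\omega(x)$ is thick in $X$.
\end{cor}

\begin{proof}
By (i) and (ii) it is thick in every $H$-orbit. Apply Marstrand's slicing inequality \cite[Lemma 2.6]{EKR}.
\end{proof}

Next fix a norm on $\R^{d+1}$. Its \textsl{critical locus} $\mathcal L$ is the compact set of lattices whose shortest nonzero vector is as long as possible. A vector $\vs$ is \textsl{Dirichlet improvable} for this norm if $\omega(x_\vs)\cap\mathcal L=\varnothing$. The dichotomy found in \cite[Theorem 1.5]{KR} for the real line passes to fractals and curves.

\begin{cor}
Either every badly approximable vector in $\R^d$ is Dirichlet improvable for the given norm, or the badly approximable vectors that are not form a thick subset of every $\cM$ as in Theorem \ref{thm:main}.
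\end{cor}

\begin{proof}
If some $y\in\mathcal L$ lies in $E(F,\infty)$, apply Theorem \ref{thm:main} to $\overline{Fy}$. Otherwise no bounded trajectory has a limit point in $\mathcal L$.
\end{proof}

The second case occurs for the Euclidean norm when $d=1$, by \cite[Theorem 1.7]{KR}. Exact limit sets also give exact approximation constants. Fix a norm $\|\cdot\|$ on $\R^d$ and put $L(\vs)=\liminf_{q\to\infty}q\dist(q\vs,\Z^d)^d$. For $d\ge 2$, Kleinbock \cite{Kl} showed that the values of $L$ on $\R^d$ are dense in an interval.

\begin{cor}
If $d\ge2$ and $\cM$ is as in Theorem \ref{thm:main}, then $\dim\{\vs\in\cM:L(\vs)=c\}$ tends to $\dim\cM$ as $c\to0^+$. In particular, every small $c>0$ is a value of $L$ on $\cM$.
\end{cor}

\begin{proof}
Let $m(x)$ be the minimum of $\max(\|\mathbf v\|,|v|)^{d+1}$ over nonzero $(\mathbf v,v)\in x$. For $\vs\in\BA$ we have $L(\vs)=\min_{\omega(x_\vs)}m$. Since $Z$ contains $F$ and $\SL_d(\R)$, it can make any vector arbitrarily short, so it has no bounded orbit. Apply (iii) and (iv) to $U=\{m>c\}$.
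\end{proof}

As in \cite{KM1,EKR}, we build orbits from many generic steps and rare approach steps. There are two new ingredients. The first removes the error in $Z$. We show that the neutral displacements produced by bounded loops form a group, a bounded version of Brin's transitivity group \cite{Br}, and that this group is all of $Z$. The second transfers the construction from $H$ to $\cM$. We replace the usual Cantor set in $H$ by the densities of a Markov chain, and prove that these densities times a measure on $\cM$ converge to a nonzero limit. This way of intersecting sets is familiar for random fractals \cite{SS}. Here the role of independence is played by the effective equidistribution theorems of B\'enard--He--Zhang \cite{BHZ} and Yang \cite{Ya}, together with a smoothing estimate in the spirit of Mattila's intersection theorems \cite{Mat}.

Two restrictions remain. Our class of flows is narrower than that of Theorem \ref{thm:EKR}. We also do not prove Theorem \ref{thm:main} for curves in $\R^d$ with $d\ge3$. For them, only the equidistribution estimates (A1) and (A2) of Definition \ref{defn:adm} are missing.

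\section{Reduction to measures on the expanding subgroup}

From now on $G$, $\Gamma$ and $F$ are as in Theorem \ref{thm:exact}, and $m_X$ is the Haar probability measure on $X$. Integrals over groups are taken with respect to Haar measures. We write $\|f\|=\sup|f|+\Lip f$, and $\ll$ means $\le$ up to a constant factor.

\begin{defn}[Subgroups and metrics]
Let $\fg=\bigoplus_\chi\fg_\chi$ be the eigenspace decomposition of $\ad a$, and let $\lambda$ and $\Lambda$ be the smallest and largest positive eigenvalues. The connected subgroups $H$, $Z$, $H^-$ have Lie algebras $\fh=\bigoplus_{\chi>0}\fg_\chi$, $\fz=\fg_0$, $\fh^-=\bigoplus_{\chi<0}\fg_\chi$. Put $P=ZH^-$, $\fp=\fz\oplus\fh^-$ and $\Phi_t(g)=g_tgg_{-t}$.

An inner product making the $\fg_\chi$ orthogonal gives right-invariant metrics on $G$ and its subgroups, and a metric on $X$. We write $|g|$ for the distance from $g$ to $e$ in the subgroup at hand, $B_H(r)$ for the open $r$-ball about $e$ in $H$, and $N_r(Q)$ for the closed $r$-neighborhood of $Q\subset X$.
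\end{defn}

For $t\ge0$ the maps $\Phi_{-t}|_H$ and $\Phi_t|_{H^-}$ are $e^{-\lambda t}$-Lipschitz, $\Phi_t|_P$ is $1$-Lipschitz, and $g_t$ is $e^{\Lambda t}$-Lipschitz on $X$. The group $Z$ commutes with $F$. Multiplication $P\times H\to G$ is a diffeomorphism onto an open set. So if $x,x'$ are $\eps$-close with $\eps$ small, then $hx=qx'$ for some $h\in H$ and $q\in P$ of size $O(\eps)$. The orbit of $hx$ stays $O(\eps)$-close to that of $x$ in the past and to that of $x'$ in the future. We call this operation \textsl{gluing}.

The flow is mixing by Moore's theorem. Hence for $\phi\in C_c(H)$ and $f\in C_c(X)$,
\begin{equation}\label{eq:equid}
\int_H\phi(h)f(g_thx)\,dh\longrightarrow\int_H\phi\int_Xf\qquad(t\to\infty)
\end{equation}
uniformly for $x$ in compact sets \cite[Proposition 2.2.1]{KM1}.

\begin{defn}[Connections and the sets $Y_U$]\label{defn:conn}
For compact $Q\subset X$ write $x\xrightarrow{Q}y$ if, for every $\eps>0$, there is an orbit segment $g_{[0,t]}x'\subset N_\eps(Q)$ with $t\ge1/\eps$, $\dist(x',x)\le\eps$ and $\dist(g_tx',y)\le\eps$. Fix $x_*\in E(F,\infty)$, which exists by \cite{KM1}, and put $Q_*=\overline{Fx_*}$. Let $Y_U$ be the closure of
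\[
Y_U^\circ=\{y:\ x_*\xrightarrow{Q}y\xrightarrow{Q}x_*\text{ for some compact }Q\subset U\}.
\]
\end{defn}

For fixed $Q$ this relation is closed, and it is transitive by gluing. It implies that $F_+x\cup F_-y\subset Q$, and that $zx\xrightarrow{zQ}zy$ for $z\in Z$. It persists when $x$ or $y$ is moved along an orbit segment lying in $Q$. In particular, $Y_U$ is a compact invariant subset of $\overline U$.

The next definition says that, after expansion, $\sigma$ consists of copies of one measure $\mu$ placed at equidistributed positions.

\begin{defn}[Admissible measures]\label{defn:adm}
A compactly supported probability measure $\sigma$ on $H$ is \textsl{admissible at $x_0\in X$} if there exist $\kappa,\alpha>0$, a compactly supported probability measure $\mu$ on $\fg_\Lambda$ giving mass $O(r^\alpha)$ to balls of radius $r$, a compact set $\Omega\subset Z$, and probability measures $\pi_t$ on $\Omega\times H$, such that for all large $t$
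\begin{align}
\int f(g_thx_0)\,d\sigma(h)&=\int f\,dm_X+O(e^{-\kappa t}\|f\|),\tag{A1}\\
\int f(z^{-1}g_thx_0)\,d\pi_t(z,h)&=\int f\,dm_X+O(e^{-\kappa t}\|f\|),\tag{A2}\\
\int\phi(\Phi_t(h))\,d\sigma(h)&=\iint\phi\big(z\exp(b)z^{-1}\Phi_t(h)\big)\,d\mu(b)\,d\pi_t(z,h)+O(e^{-\kappa t}\|\phi\|).\tag{A3}
\end{align}
Here $\phi$ is any bounded Lipschitz function on $H$, and $f$ is any Lipschitz function supported in a given compact subset of $X$, on which the implied constants may depend.
\end{defn}

By convolving with a bump function, it is enough to check (A1) and (A2) for smooth $f$, with some $C^l$ norm in place of $\|f\|$. Everything will be deduced from the following theorem.

\begin{thm}\label{thm:H}
\begin{itemize}
\item[\rm(a)] For every compact $Q_0\subset X$ there is a compact $Q$ such that $x\xrightarrow{Q}y$ whenever $F_+x\cup F_-y\subset Q_0$.
\item[\rm(b)] Let $\sigma$ be admissible at $x_0$ and give mass $O(r^\delta)$ to balls of radius $r$. Let $\eps>0$. For large $U$,
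\[\dim\{h\in\supp\sigma:\omega(hx_0)=Y_U\}\ge\delta-\eps.\]
\end{itemize}
\end{thm}

In the setting \eqref{eq:dani} we identify $H$ and $\fg_\Lambda$ with $\R^d$ and take $x_0=\Z^{d+1}$. Then $\Phi_t$ is multiplication by $e^t$.

\begin{prop}\label{prop:examples}
The following probability measures are admissible.
\begin{itemize}
\item[\rm(a)] Any smooth compactly supported density on $H$, at any $x_0$.
\item[\rm(b)] In \eqref{eq:dani}, the self-similar measure with equal weights for a finite family $\phi_i(\vs)=rR_i\vs+\vb_i$, where $r<1$ and $R_i\in\operatorname{SO}(d)$, whose attractor lies in no hyperplane. Here we assume that the first-level images of the attractor are disjoint.
\item[\rm(c)] In \eqref{eq:dani} with $d=2$, the normalized measure $ds$ on a sufficiently short arc of a $C^2$ curve $\varphi(s)=(\psi(s),s)$ with $\psi''\ne0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Take $\pi_t=\delta_e\times\sigma$, and let $\mu$ be uniform on a ball. Since $L^2_0(X)$ has a spectral gap \cite{Be}, the convergence \eqref{eq:equid} is exponentially fast for smooth functions \cite[Proposition 2.4.8]{KM1}. This gives (A1) and (A2). Translating $\sigma$ by $\exp(e^{-\Lambda t}b)$ changes it by $O(e^{-\Lambda t})$ in total variation, which gives (A3).

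\smallskip
(b) Let $\vi$ be a uniformly random word of length $n$. Write the corresponding composition as $\vs\mapsto r^nR_\vi\vs+\vb_\vi$, and put $k_\vi=\diag(R_\vi,1)$. Theorems 1.2 and 1.3 of \cite{BHZ} give $\kappa>0$ and $l$ such that
\begin{align*}
\int f(g_tx_\vs)\,d\sigma(\vs)&=\int f\,dm_X+O(e^{-\kappa t}\|f\|_{C^l}),\\
\mathbb E\,f(k_\vi^{-1}g_{-n\log r}\,x_{\vb_\vi})&=\int f\,dm_X+O(e^{-\kappa n}\|f\|_{C^l}).
\end{align*}
Take $\mu=\sigma$ and $n=\lfloor t/|\log r|\rfloor$, and let $\pi_t$ be the law of $(g_{t+n\log r}k_\vi,\,u(\vb_\vi))$. The two estimates are (A1) and (A2), and (A3) holds with no error by self-similarity.

\smallskip
(c) Following Shah \cite{Sh}, we straighten the tangent lines. Put $z(s)=I_3+\psi'(s)E_{12}\in Z$, so that $z(s)u(re_2)z(s)^{-1}=u(r\varphi'(s))$. Let $\mu$ be uniform on $[0,1]e_2$, and let $\pi_t$ be the law of $(z(s),u(\varphi(s)))$. Then (A3) follows from Taylor's formula for $\varphi(s+e^{-t}r)$.

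For (A1) and (A2) we follow the proof of \cite[Corollary 1.6]{Ya}. Put
\[a'_t=\diag(1,e^{t/2},e^{-t/2}),\qquad a''_t=\diag(e^{t/3},e^{-t/6},e^{-t/6}).\]
By \cite[Theorem 1.3]{Ya} there is $\eta>0$ such that, for large $t'$,
\begin{equation}\label{eq:yang}
\int_{-1/2}^{1/2}f(a'_{t'}u(re_2)y)\,dr=\int f\,dm_X+O(e^{-\eta t'}\|f\|_{C^l}),
\end{equation}
provided that for $0.99t'\le|\ell|\le1.01t'$ neither $a''_\ell y$ nor its dual has a nonzero vector shorter than $e^{-t'/10}$. Put $t'=0.4t$, $\xi(s)=z(s)^{-1}g_tx_{\varphi(s)}$ and $y_s=a'_{-t'}\xi(s)$. For $|r|\le1/2$ the point $\xi(s+e^{-0.6t}r)$ is $O(e^{-0.2t})$-close to $a'_{t'}u(re_2)y_s$. So \eqref{eq:yang}, applied to $f(z(s)\,\cdot)$ and to $f$, gives (A1) and (A2) once we know that the proviso holds for $y_s$ outside a set of $s$ of exponentially small measure.

If the proviso fails, then by Minkowski's theorem $a''_\ell y_s$ has a nonzero vector shorter than $\epsilon=Ce^{-t'/20}$ for some integer $\ell$ with $|\ell|\le1.01t'$. Write $a''_\ell a'_{-t'}g_t=\diag(e^{A_1},e^{A_2},e^{A_3})$. Then $A_1,A_2>0$ and $A_3<-t/3$. Use the parameter $\theta=\psi'(s)$ and the Legendre transform $\psi^*(\theta)=s\theta-\psi(s)$, which is $C^2$ with derivative $s$ and nonvanishing second derivative. The short vector gives integers with
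\[
|p_1-p_2\theta-q\psi^*(\theta)|<\delta_1,\qquad|p_2+q(\psi^*)'(\theta)|<\delta_2,\qquad0<\max(|p_2|,|q|)<T,
\]
where $\delta_i=\epsilon e^{-A_i}$ and $T\asymp\epsilon e^{-A_3}$. By \cite[Theorem 1.4]{BKM}, if $\delta_1\le1\le T$ and $\delta_1\delta_2T\le1$, then on a short interval this system is solvable only for a set of $\theta$ of measure $\ll\max(\delta_1,(\delta_1\delta_2T)^{1/3})^{1/3}$. In our case this is $O(\epsilon^{1/3})$, and there are $O(t)$ values of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} from Theorem \ref{thm:H}]
Part (i) for a set $B$ is Theorem \ref{thm:H}(a) with $Q_0=B\cup Q_*$. Part (ii) follows from Theorem \ref{thm:H}(b) and Proposition \ref{prop:examples}(a). Every open piece of a curve with nonvanishing curvature contains an arc as in Proposition \ref{prop:examples}(c), which gives (iii) for curves.

For self-similar $\cM$ we pass to a subsystem, as in \cite{PS}. Replacing $\cM$ by a cylinder, we may assume that $V=\cM$. A \textsl{word} will mean a composition of the defining maps. Choose $d+1$ words whose images of $\cM$ are disjoint and are not all met by one hyperplane. Their $d+1$ cyclic concatenations $\psi_0,\dots,\psi_d$ have the same properties, and have a common ratio and orientation.

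Box dimension is at least Hausdorff dimension. So for small $\rho$ there are $N\ge\rho^{-\dim\cM+\eps}$ words with ratios comparable to $\rho$ and disjoint images of $\cM$. Form all concatenations $\phi$ in which each of them occurs exactly $k$ times. There are $N^{kN(1-o(1))}$ of these as $k\to\infty$, and they too have a common ratio and orientation. The second iterate of the family $\{\phi\circ\psi_j\}$ is then as in Proposition \ref{prop:examples}(b), and its attractor lies in $\cM$. For small $\rho$ and large $k$, its measure gives mass $O(r^{\dim\cM-2\eps})$ to balls of radius $r$. This proves (iii).

For (iv), let $U$ be large and suppose that $Y_U\subset U$. By (i) and (ii), $x_*\in Y_U=\omega(x)$ for some $x$. For $z\in Z$ close to $e$, the set $zY_U=\omega(zx)$ lies in $U$. Any two points of a compact limit set are connected within that set, in the sense of Definition \ref{defn:conn}. Also $zx_*\in zY_U$ is connected to $x_*$ in both directions within a fixed compact set, by Theorem \ref{thm:H}(a). Hence $zY_U\subset Y_U$. Since $Z$ is connected, $Y_U$ is $Z$-invariant, contrary to the hypothesis.
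\end{proof}

\section{Random orbits and a smoothing estimate}

Fix a compact set $K\subset X$ with nonempty interior. Fix smooth compactly supported functions $w,w^+:X\to[0,1]$ with $w\not\equiv0$, $\supp w\subset K$ and $w^+=1$ on $K$. Put $K^+=\supp w^+$.

\begin{defn}[Steps]
A \textsl{step} is a pair $(\tau,p)$, where $\tau\ge\max(1,\lambda^{-1}\log2)$ and $p\ge0$ is a smooth function on $X\times H$ with compact support in $K^+\times B_H(1)$, such that
\[
\int_Hp(x,k)\,dk=w^+(x),\qquad g_\tau kx\in K\ \text{ for }(x,k)\in\supp p.
\]
Its \textsl{segments} are the sets $g_{[0,\tau]}\Phi_{-\tau}(r)kx$ with $(x,k)\in\supp p$, $r\in H$ and $|r|\le2$. Their union is a compact set, the \textsl{range} of the step. Put $M(p)=\max(1,\sup p)\max(1,\operatorname{vol}B_H(2))$.
\end{defn}

Let $(\tau_i,p_i)_{i\ge1}$ be a sequence of steps, and put $s_n=\tau_1+\dots+\tau_n$. Consider the Markov chain $y_i=g_{\tau_i}k_iy_{i-1}$, where $k_i$ has density $p_i(y_{i-1},\cdot)$. If it starts from $y_j=x$, its total mass is $w^+(x)$ at all later times, because $y_i\in K$ for $i>j$. For $n>j$ we have $y_n=g_{s_n-s_j}hx$, where $h=r_j$ is defined by
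\[
r_n=e,\qquad r_{i-1}=\Phi_{-\tau_i}(r_i)k_i.
\]
By induction $|r_i|<2$ and $y_i=r_i^{-1}g_{s_i-s_j}hx$. The change of variables $(k_i)\mapsto(r_{i-1})$ preserves Haar measure, so the density of the \textsl{displacement} $h$ is
\begin{equation}\label{eq:product}
p_{j,n}(x,h)=\int\prod_{i=j+1}^np_i\big(r_{i-1}^{-1}g_{s_{i-1}-s_j}hx,\ \Phi_{-\tau_i}(r_i^{-1})r_{i-1}\big)\,dr_{j+1}\cdots dr_{n-1}.
\end{equation}
It is supported in $K^+\times B_H(2)$. Let $\rho_n$ be the density of $y_n$ with respect to $m_X$ when $y_0$ has density $\rho_0=w$. Then $\int\rho_n=\int w$, and
\begin{equation}\label{eq:CK}
\rho_n(g_{s_n-s_j}x)=\int_H\rho_j(r^{-1}x)\,p_{j,n}(r^{-1}x,r)\,dr.
\end{equation}

For a function $f$ on $H$, define $\tilde f$ on $G$ by $\tilde f(qh)=f(h)$ for $q\in P$ and $h\in H$, and by $\tilde f=0$ off $PH$. For functions on $X\times H$ we do this in the second variable. Put
\[
\beta_n=n\cdot\max_{i\le n}(1+\Lip p_i)\cdot\prod_{i\le n}M(p_i).
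\]

\begin{lem}\label{lem:chain}
For $0\le j<n$ the following hold, with implied constants independent of the steps.
\begin{itemize}
\item[\rm(a)] $\rho_n\le\beta_n$, $p_{j,n}\le\beta_n$ and $\Lip p_{j,n}\ll\beta_ne^{\Lambda(s_{n-1}-s_j)}$.
\item[\rm(b)] $|\tilde p_{j,n}(qx,gq^{-1})-\tilde p_{j,n}(x,g)|\ll\beta_n|q|$ for $x\in X$, $g\in G$ and all $q\in P$ close to $e$.
\item[\rm(c)] $\big|\int(p_{j,n+1}-p_{j,n})(x,h)\phi(h)\,dh\big|\le e^{-\lambda(s_n-s_j)}\Lip\phi$.
\item[\rm(d)] If $\rho_n(g_{s_n}x)>0$ and $i\le n$, then $g_{[s_{i-1},s_i]}x$ is a segment of the $i$th step.
\end{itemize}
\end{lem}

\begin{proof}
In \eqref{eq:product} every variable ranges over $B_H(2)$. Part (a) follows by bounding and varying the factors one at a time, and using \eqref{eq:CK} for $\rho_n$.

In (b) we may assume that one of the two terms is nonzero. Then $g\in Ph$ and $gq^{-1}\in Ph'$, where $h,h'\in B_H(3)$ and $h'q=q'h$ with $q'\in P$ and $|q'|+\dist(h,h')\ll|q|$. For all $s\ge0$ we have $g_sh'qx=\Phi_s(q')g_shx$ and $|\Phi_s(q')|\le|q'|$. So every argument in \eqref{eq:product} moves by $O(|q|)$ when $(x,h)$ is replaced by $(qx,h')$.

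For (c), the $(n+1)$st step preserves mass and multiplies the displacement on the left by $\Phi_{s_j-s_n}(k_{n+1})$. For (d), use \eqref{eq:CK} with $j=0$. Positivity of the $i$th factor in \eqref{eq:product} gives $g_{s_{i-1}}x=\Phi_{-\tau_i}(r_i)k_iy_{i-1}$ with $(y_{i-1},k_i)\in\supp p_i$.
\end{proof}

Part (c) says that $p_{j,n+1}-p_{j,n}$ oscillates rapidly. The next proposition shows that such a function has small integral over most translates of $\mu$. Its proof is a $TT^*$ argument of the kind used for singular Radon transforms \cite{CNSW}. With $\mu$ as in Definition \ref{defn:adm}, put
\[
\cR f(g)=\int\tilde f(\exp(b)g)\,d\mu(b),\qquad g\in G.
\]

\begin{prop}\label{prop:radon}
Let $G_0\subset G$ be compact. There is $\theta>0$ such that
\[\int_{G_0}|\cR f(g)|\,dg\ll\epsilon^\theta\]
whenever $0<\epsilon\le1$ and $f$ is supported in $B_H(2)$, bounded by $1$, and satisfies $|\int f\phi|\le\epsilon\|\phi\|$ for all Lipschitz $\phi$.
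\end{prop}

\begin{proof}
For a probability measure $\nu$ on $G$, let $\mathsf T_\nu$ be the contraction of $L^2(G)$ given by $\mathsf T_\nu v(g)=\int v(yg)\,d\nu(y)$. Regard $\mu$ as a measure on the abelian group of elements $u_b=\exp(b)$, $b\in\fg_\Lambda$. Fix a probability measure $\varsigma$ on $P$ with smooth compactly supported density. Let $v$ be $\tilde f$ times a fixed smooth compactly supported function that equals $1$ on $(\supp\varsigma)(\supp\mu)G_0$. Then $\cR f=\mathsf T_\mu\mathsf T_\varsigma v$ on $G_0$. Haar measure on $PH$ is a product, so integrating over $P$ first gives
\begin{equation}\label{eq:weak}
\Big|\int_Gv\phi\Big|\ll\epsilon\|\phi\|\quad\text{for Lipschitz }\phi\text{ on }G.
\end{equation}
Put $\mathsf B_b=\mathsf T_\varsigma^*\mathsf T_{\delta_{u_b}}\mathsf T_\varsigma$ and $N=\dim G$. Expanding the square, and then using Jensen's inequality for the positive operator $\mathsf B_b^*\mathsf B_b$, we get
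\begin{equation}\label{eq:TT}
\|\mathsf T_\mu\mathsf T_\varsigma v\|_2^2\ll\iint\|\mathsf B_{b-b'}v\|_2\,d\mu(b)\,d\mu(b'),\qquad
\|\mathsf B_bv\|_2^{2N}\ll\langle(\mathsf B_b^*\mathsf B_b)^Nv,v\rangle.
\end{equation}
Here $(\mathsf B_b^*\mathsf B_b)^N=\mathsf T_{\nu_b}$, where $\nu_b$ is the image of a fixed smooth compactly supported probability density on $P^{2N+1}$ under
\[
\Psi_b(q_0,\dots,q_{2N})=q_0u_bq_1u_{-b}q_2\cdots q_{2N-2}u_bq_{2N-1}u_{-b}q_{2N}.
\]

We claim that for $b\ne0$ the map $\Psi_b$ is a submersion at some point. Take $q_i=e$ for odd $i$. The products $q'_i=q_0q_2\cdots q_{2i}$, $0\le i<N$, are arbitrary elements of $P$. In right-invariant frames, the image of $D\Psi_b$ contains $\fp$ and $\Ad(q'_iu_b)a=\Ad(q'_i)(a-\Lambda b)$. Hence it contains $\Ad(q_i')b$. Since $[\fh,b]=0$, the Poincar\'e--Birkhoff--Witt theorem shows that the span of $\Ad(P)b$ is the ideal generated by $b$, which is $\fg$. This proves the claim.

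Let $J_b=\det(D\Psi_b\,D\Psi_b^*)$. It is a polynomial in $b$ and in the entries of the $\Ad(q_i)$. So $b\mapsto J_b$ is a polynomial map into a finite-dimensional space of analytic functions on the connected manifold $P^{2N+1}$, and it is nonzero for $b\neq0$. By {\L}ojasiewicz's inequality, $J_b$ has norm $\gg\|b\|^{C_1}$ for bounded $b$. In such a space, sublevel sets obey a uniform power bound \cite[Proposition 3.4]{KM2}. Hence there are $c_1,c_2>0$ such that, for small $\eta$ and bounded $b$ with $\|b\|\ge\eta^{c_1}$, the set $\{J_b\le2\eta\}$ has probability $O(\eta^{c_2})$.

Cut the density off smoothly between the levels $J_b=\eta$ and $J_b=2\eta$. Where $J_b\ge\eta$, a right-invariant vector field $W$ on $G$ lifts to $D\Psi_b^*(D\Psi_bD\Psi_b^*)^{-1}W$, whose derivatives are bounded by powers of $1/\eta$. Integration by parts and Sobolev embedding show that the image of the truncated density has a density $\phi$ on $G$ with $\|\phi\|\ll\eta^{-C_2}$. Applying \eqref{eq:weak} to the right translates of $\phi$, we obtain
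\[
\langle\mathsf T_{\nu_b}v,v\rangle\ll\eta^{c_2}+\epsilon\eta^{-C_2}\qquad\text{for }\|b\|\ge\eta^{c_1}.
\]
The pairs with $\|b-b'\|<\eta^{c_1}$ have $\mu\times\mu$-measure $O(\eta^{\alpha c_1})$. Take $\eta$ to be a small power of $\epsilon$ and substitute in \eqref{eq:TT}.
\end{proof}

\section{The generic and approach steps}

\begin{prop}[The generic step]\label{prop:generic}
There is $M\ge 2$ such that for every large $T$ there is a step $(T,p)$ with $M(p)\le M$ and $\supp p\subset K^+\times B_H(1/4)$.
\end{prop}

\begin{proof}
Let $\phi$ be a smooth probability density with compact support in $B_H(1/4)$, and put
\[
p(x,k)=\frac{w^+(x)\phi(k)w(g_Tkx)}{\int\phi(h)w(g_Thx)\,dh}.
\]
By \eqref{eq:equid} the denominator exceeds $\frac12\int w$ on $K^+$ for large $T$.
\end{proof}

This recovers a uniform form of the theorem of \cite{KM1}.

\begin{cor}\label{cor:KM}
For every compact $Q_0$ there is a compact $Q_1$ such that, for all $x\in Q_0$, the set of $h\in H$ with $|h|\le1/2$ and $F_+hx\subset Q_1$ has dimension greater than $\dim H-1$. The same holds for $H^-$ and $F_-$.
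\end{cor}

\begin{proof}
The choice of $K$ was arbitrary, so for this proof we may assume $Q_0\subset K$. Run generic steps from $x$. The displacements converge to a random $h$ with $|h|\le1/2$, and $F_+hx$ lies in the range of the step. The $n$th displacement has density at most $M^n$ and is within $e^{-\lambda nT}$ of $h$. So the law of $h$ gives mass $O(M^ne^{-\lambda nT\dim H})$ to balls of radius $e^{-\lambda nT}$. Take $T>\lambda^{-1}\log M$. For the last assertion, reverse time.
\end{proof}

Before constructing the approach step we remove the error in $Z$.

\begin{proof}[Proof of Theorem \ref{thm:H}(a)]
We write $x\to y$ when one compact set serves for all the relations under consideration. Note that
\begin{equation}\label{eq:su}
x\xrightarrow{Q}y\quad\Longrightarrow\quad h^-x\xrightarrow{N_2(Q)}hy\qquad\text{for }h\in B_H(1),\ h^-\in B_{H^-}(1).
\end{equation}
Indeed, in Definition \ref{defn:conn} replace $x'$ by $\Phi_{-t}(h)h^-x'$.

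\smallskip
\textsl{Connections with a small error.} As in \cite[Proposition 4.2]{EKR}, for every compact $Q_0$ and $\eta>0$ there is a compact $Q$ such that
\begin{equation}\label{eq:coarse}
F_+x\cup F_-y\subset Q_0\quad\Longrightarrow\quad x\xrightarrow{Q}zy\ \text{ for some }z\in Z\text{ with }|z|\le\eta.
\end{equation}
To see this, use \eqref{eq:equid} and gluing to find $T$ such that any $x_1,y_1\in Q_0$ satisfy $g_Thx_1=h^-zy_1$ for some $h\in H$, $h^-\in H^-$ and $z\in Z$ of size at most $\eta$. Apply this to $x_1=g_sx$ and $y_1=g_{-s}y$. The orbit of $\Phi_{-s}(h)x$ reaches $\Phi_s(h^-)zy$ at time $2s+T$, staying in a compact set that depends only on $Q_0$ and $\eta$. Let $s\to\infty$ along a sequence for which $z$ converges.

\smallskip
\textsl{Good sets.} Call a bounded set $S\subset Z$ \textsl{good} if there is a compact $Q$ with $x_*\xrightarrow{Q}zx_*$ for all $z\in S$. Finite unions and closures of good sets are good. If $S$ is good and $\Omega\subset Z$ is bounded, then the products $z_1\cdots z_n$ of elements of $S$, of any length, all of whose partial products lie in $\Omega$, form a good set. This follows from $x_*\to z_1x_*\to z_1z_2x_*\to\cdots$, since all these relations hold within $Q\cup\overline\Omega Q$.

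We claim that if $S$ is good, then so is $S^{-1}$. Apply \eqref{eq:coarse} with small $\eta$ to $x=x_*$ and $y=z_0x_*$. It gives a good set $S'$ that meets $z_0B_Z(1)$ for every $z_0\in(B_Z(1)S)^{-1}$. Given $z\in S$, we can therefore define $q_0=e$ and $q_{i+1}=q_izz'_i\in B_Z(1)$ with $z_i'\in S'$. By compactness there are $i<j$ with $q_i^{-1}q_j$ arbitrarily close to $e$. The element
\[
z^{-1}q_i^{-1}q_j=z_i'\,z\,z'_{i+1}\cdots z\,z'_{j-1}
\]
is then close to $z^{-1}$, and its partial products are bounded independently of $z,i,j$. The claim follows. In particular $x_*\to x_*$.

Connections with $x_*$ can now be reversed. Uniformly for given compact sets,
\begin{equation}\label{eq:sym}
\begin{aligned}
&x_*\to y\ \text{ and }\ F_+y\subset Q_0\quad\Longrightarrow\quad y\to x_*,\\
&y\to x_*\ \text{ and }\ F_-y\subset Q_0\quad\Longrightarrow\quad x_*\to y.
\end{aligned}
\end{equation}
In the first case \eqref{eq:coarse} gives $x_*\to y\to zx_*$. The elements $z$ that arise form a good set, so $x_*\to z^{-1}x_*$, and hence $y\to zx_*\to x_*$. In the second case $x_*\to zy\to zx_*$, and in the same way $x_*\to z^{-1}x_*\to y$.

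\smallskip
\textsl{The tangent space.} We imitate the proof of Cartan's closed subgroup theorem. Let $\fl$ be the set of $b\in\fz$ for which $\exp([-1,1]b)$ is good. In the formula $\exp(b+b')=\lim(\exp(b/n)\exp(b'/n))^n$ the partial products are bounded. Therefore $\fl$ is a linear subspace, and the exponential of its unit ball is good.

Every good set $S$ meets a small enough neighborhood of $e$ only in points $\exp(b)$ with $b\in\fl$ small. Otherwise choose a complement $\fl'$ to $\fl$. Then $S$ contains elements $\exp(b_n')\exp(b_n)$ with $b_n\in\fl$, $0\ne b_n'\in\fl'$ and $b_n,b_n'\to0$. The elements $\exp(\pm b_n')$ form a good set, and so do their powers $\exp(kb_n')$ with $\|kb_n'\|\le1$. Passing to the closure, we find a unit vector in $\fl'\cap\fl$, which is absurd.

\smallskip
\textsl{Quadrilaterals.} Apply Corollary \ref{cor:KM} at the points $g_tx_*$, and pull back by $\Phi_{-t}$. We get a compact $Q$ such that $\mathcal C^+=\{h\in H:F_+hx_*\subset Q\}$ has dimension greater than $\dim H-1$ in every neighborhood of $e$. The same holds for $\mathcal C^-=\{h^-\in H^-:F_-h^-x_*\subset Q\}$ in $H^-$.

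For small $h\in H$ and $h^-\in H^-$, write $kh^-=zk^-h$ with small $k\in H$, $k^-\in H^-$ and $z=z(h,h^-)\in Z$. If $h\in\mathcal C^+$ and $h^-\in\mathcal C^-$, then \eqref{eq:su} and \eqref{eq:sym} give successively
\[
x_*\to hx_*,\quad hx_*\to x_*,\quad k^-hx_*\to x_*,\qquad
h^-x_*\to x_*,\quad x_*\to h^-x_*,\quad x_*\to kh^-x_*.
\]
Thus $x_*\to kh^-x_*=zk^-hx_*\to zx_*$, and these elements $z$ form a good set. So the analytic map $\log z(h,h^-)$ takes values in $\fl$ on $\mathcal C^+\times\mathcal C^-$ near $(e,e)$. The zero set of a nonzero analytic function has codimension at least one. Using this in each variable in turn, we see that $\log z(h,h^-)\in\fl$ for all small $h,h^-$.

The quadratic term of $\log z(\exp b,\exp b^-)$ is the $\fz$-component of $[b,b^-]$. Hence $\fl\supset[\fg_\chi,\fg_{-\chi}]$ for all $\chi>0$. But $\fh+\sum_{\chi>0}[\fg_\chi,\fg_{-\chi}]+\fh^-$ is a nonzero ideal of $\fg$, so $\fl=\fz$. Thus some neighborhood of $e$ in $Z$ is good.

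\smallskip
Finally let $F_+x\cup F_-y\subset Q_0$. By \eqref{eq:coarse} we have $x\to z_1x_*$ and $x_*\to z_2y$ with $z_1,z_2$ so small that $z_1^{-1}z_2^{-1}$ lies in this neighborhood. Then $x\to z_1x_*\to z_2^{-1}x_*\to y$.
\end{proof}

\begin{prop}[The approach step]\label{prop:approach}
There is a compact set $Q_2$ with the following property. For every bounded open $U\supset Q_2$, every $y\in Y_U^\circ$ and every $\eps>0$, there is a step all of whose segments lie in $U$ and pass within $\eps$ of $y$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:KM} and Theorem \ref{thm:H}(a), there is a compact $Q'\supset Q_*$ such that each $x\in K^+$ has $h_1\in H$ with $|h_1|\le1/2$ and $h_1x\xrightarrow{Q'}x_*$. By \eqref{eq:equid} there is $T_1$ such that each $x\in N_1(Q_*)$ has $k\in B_H(1)$ with $g_{T_1}kx\in\operatorname{int}K$. Put
\[Q_2=Q'\cup N_4(Q_*)\cup N_2\big(g_{[0,T_1]}N_2(Q_*)\big).\]
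Let $x_*\xrightarrow{Q}y\xrightarrow{Q}x_*$ with $Q\subset U$. We may assume that $\eps<1/4$ and $N_\eps(Q\cup Q')\subset U$.

Given $x\in K^+$, take very accurate segments for $h_1x\to x_*\to y\to x_*$, and glue them to each other and to the ray $F_+x_*$. The resulting orbit starts near $h_1x$. By one more gluing we can start it at a point of $B_H(3/4)x'$, for any $x'$ close to $x$. Since $K^+$ is compact, there is $s>0$ such that each $x\in K^+$ has $h\in B_H(3/4)$ for which
\begin{itemize}
\item $g_{[0,s]}hx$ lies in $N_{\eps/2}(Q\cup Q')$ and passes within $\eps/2$ of $y$;
\item $g_{[s,\infty)}hx\subset N_1(Q_*)$.
\end{itemize}
Fix a large $\tau$ with $3e^{-\lambda(\tau-T_1-s)}<\eps/2$. Choose $k$ as above for the point $g_{\tau-T_1}hx$, and put $h'=\Phi_{T_1-\tau}(k)h\in B_H(1)$. Then $g_\tau h'x\in\operatorname{int}K$. For $|r|\le2$, the orbit of $\Phi_{-\tau}(r)h'x$ is $\eps/2$-close to that of $hx$ up to time $s$, and lies in $Q_2$ from time $s$ to time $\tau$. So up to time $\tau$ it lies in $U$, and it enters the open $\eps$-ball about $y$.

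The pairs $(x,h')\in X\times B_H(1)$ with these properties for all $|r|\le 2$ form an open set whose projection contains $K^+$. Choose a smooth $q\ge0$ with compact support in this set and with $\int q(x,h)\,dh>0$ on $K^+$. Put $p(x,k)=w^+(x)q(x,k)/\int q(x,h)\,dh$.
\end{proof}

\section{Proof of Theorem \ref{thm:H}(b)}

Let $\sigma$, $x_0$, $\delta$ and $\eps$ be as in the theorem. Call a sequence of steps \textsl{$c$-tame} if $\beta_n\ll e^{cs_n}$ and $\tau_n=o(s_n)$. Given a starting time $t_0$, put
\[
t_n=t_0+s_n,\qquad f_n(h)=\rho_n(g_{t_n}hx_0).
\]
The following proposition carries the construction from $H$ to $\supp\sigma$.

\begin{prop}\label{prop:slice}
There is $c>0$ such that, for every $c$-tame sequence of steps and every large $t_0$, the measures $f_n\sigma$ converge weakly to a nonzero measure $\nu$ that gives mass $O(r^{\delta-\eps})$ to balls of radius $r$.
\end{prop}

\begin{proof}
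Implied constants may depend on the sequence of steps, but not on $t_0$ or $n$. Put $\zeta=\min(1/4,\kappa/8\Lambda)$. For large $t_0$ we have $\tau_n\le\zeta t_n$ for all $n$, and so $t_{n+1}\le2t_n$. Let $n_0$ be the least $n$ with $(1-\zeta)t_n\ge t_0$. We shall find $\gamma>0$, independent of the steps, such that for small $c$
\begin{equation}\label{eq:increment}
\Big|\int\psi\,(f_{n+1}-f_n)\,d\sigma\Big|\ll\|\psi\|e^{-\gamma t_n}\qquad(n\ge n_0)
\end{equation}
for all bounded Lipschitz functions $\psi$ on $H$.

\smallskip
\textsl{Passing to pieces of $\sigma$.} Let $j$ be the largest index with $t_j\le(1-\zeta)t_n$. Put $t=t_j$ and $\ell=t_n-t_j$. Then
\begin{equation}\label{eq:scales}
\zeta t_n\le\ell\le2\zeta t_n,\qquad t\ge t_n/2,\qquad\Lambda\ell-\kappa t\le-\kappa t_n/4.
\end{equation}
Write $D=p_{j,n+1}-p_{j,n}$ and $\beta=\beta_{n+1}\ll e^{2ct_n}$. By \eqref{eq:CK} we have $(f_{n+1}-f_n)(h)=\Delta(g_thx_0)$, where the function $\Delta$ on $X$ satisfies
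\begin{equation}\label{eq:Delta}
\Delta(vx)=\int_H\rho_j(k^{-1}x)\,D(k^{-1}x,vk)\,dk\qquad(v\in H,\ x\in X).
\end{equation}
By Lemma \ref{lem:chain}(a), $|\Delta|\ll\beta^2$ and $v\mapsto\Delta(vx)$ is $O(\beta^2e^{\Lambda\ell})$-Lipschitz. Apply (A3) to $\phi(v)=\psi(\Phi_{-t}(v))\Delta(vg_tx_0)$, and note that $\psi$ varies by $O(\|\psi\|e^{-\lambda t})$ on each piece. The left side of \eqref{eq:increment} is then
\begin{equation}\label{eq:pieces}
\ll\|\psi\|\Big(\beta^2e^{\Lambda\ell-\kappa t}+\beta^2e^{-\lambda t}+\int\Big|\int\Delta(z\exp(b)\xi)\,d\mu(b)\Big|\,d\pi_t(z,h)\Big),
\end{equation}
where $\xi=z^{-1}g_thx_0$.

\smallskip
\textsl{Averaging over $P$.} For $g\in G$ and $\xi\in X$ put
\[
R(g,\xi)=\big|\cR\big[D(g^{-1}\xi,\cdot)\big](g)\big|.
\]
Use \eqref{eq:Delta} with $v=z\exp(b)z^{-1}$ and $x=z\xi$. Since $z\in P$, we have $D(\cdot,vk)=\tilde D(\cdot,\exp(b)z^{-1}k)$. Hence
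\[
\Big|\int\Delta(z\exp(b)\xi)\,d\mu(b)\Big|\le\beta\int_{H_0}R(z^{-1}k,\xi)\,dk,
\]
where $H_0\subset H$ is a compact set depending only on $\Omega$ and $\mu$. By Lemma \ref{lem:chain}(b), $|R(gq^{-1},\xi)-R(g,\xi)|\ll\beta|q|$ for small $q\in P$. Average this over $q\in B_P(\eta)$ with $\eta$ small. The map $(k,q)\mapsto z^{-1}kq^{-1}$ is a diffeomorphism onto an open subset of $G$, with Jacobian bounded below on compact sets. So for a fixed compact $G_0\subset G$, and uniformly in $z\in\Omega$,
\[
\int_{H_0}R(z^{-1}k,\xi)\,dk\ll\beta\eta+\eta^{-\dim P}\,\overline R(\xi),\qquad\text{where }\overline R(\xi)=\int_{G_0}R(g,\xi)\,dg.
\]

\smallskip
\textsl{Equidistribution and smoothing.} The function $\overline R$ is supported in $G_0K^+$, and $\|\overline R\|\ll\beta e^{\Lambda\ell}$ by Lemma \ref{lem:chain}(a). By the invariance of $m_X$, Lemma \ref{lem:chain}(c), and Proposition \ref{prop:radon} applied to $D(x,\cdot)/\beta$,
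\[
\int\overline R\,dm_X=\int_X\int_{G_0}\big|\cR[D(x,\cdot)](g)\big|\,dg\,dm_X(x)\ll\beta e^{-\theta\lambda\ell}.
\]
Apply (A2) to $\overline R$. The last term of \eqref{eq:pieces} is then
\[
\ll\beta^2\Big(\eta+\eta^{-\dim P}\big(e^{-\theta\lambda\ell}+e^{\Lambda\ell-\kappa t}\big)\Big).
\]
Take $\eta=e^{-2\gamma t_n}$, with $\gamma>0$ small in terms of $\kappa,\lambda,\theta,\zeta$ and $\dim P$. By \eqref{eq:scales}, the whole of \eqref{eq:pieces} is $O(\|\psi\|\beta^2e^{-2\gamma t_n})$. This proves \eqref{eq:increment} for $c\le\gamma/4$.

\smallskip
\textsl{The limit measure.} Since $\tau_n\ge1$, the bounds \eqref{eq:increment} are summable. So $f_n\sigma$ converges to a measure $\nu$ with
\begin{equation}\label{eq:tail}
\int\psi\,d\nu=\int\psi f_n\,d\sigma+O(\|\psi\|e^{-\gamma t_n})\qquad(n\ge n_0).
\end{equation}
We have $s_{n_0}\le2\zeta t_{n_0}$ and $t_0\ge t_{n_0}/2$. Write $f_{n_0}(h)=\Psi(g_{t_0}hx_0)$, where $\Psi(x)=\rho_{n_0}(g_{s_{n_0}}x)$. By \eqref{eq:CK} and Lemma \ref{lem:chain}(a), $\Psi$ is supported in $N_2(K)$, has integral $\int w$, and satisfies $\|\Psi\|\ll e^{(c+\Lambda)s_{n_0}}$. For $c\le\kappa/4$, (A1) gives $\int f_{n_0}\,d\sigma=\int w+O(e^{-\kappa t_0/8})$. By \eqref{eq:tail} with $\psi=1$, we get $\nu\ne0$ for large $t_0$.

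Finally take a ball of small radius $r$. Choose $0\le\psi\le1$ equal to $1$ on it, supported in the ball of radius $2r$, with $\|\psi\|\ll1/r$. Let $n$ be the least index with $e^{-\gamma t_n}\le r^{\delta+1}$. Then $t_n\le2(\delta+1)\gamma^{-1}\log(1/r)$. By \eqref{eq:tail} and the bound $f_n\ll e^{ct_n}$, the ball has $\nu$-measure $O(r^{\delta-2c(\delta+1)/\gamma})$. It remains to take $c\le\eps\gamma/(2\delta+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}(b)]
Take $c$ from Proposition \ref{prop:slice}. Fix a generic step of duration $T\ge2c^{-1}\log M$, and let $Q_T$ be its range. By Corollary \ref{cor:KM} there is a compact $Q_3\supset N_2(Q_T)\cup Q_*$ such that each $x\in N_1(Q_T)$ has $h\in B_H(1)$ and $h^-\in B_{H^-}(1)$ with $F_+hx\cup F_-h^-x\subset Q_3$. Let $Q_4\supset N_1(Q_3)$ be given by Theorem \ref{thm:H}(a) for $Q_0=N_1(Q_3)$. Let $U$ be any bounded open set containing $Q_2\cup Q_4$. Note that $x_*\in Y_U^\circ$.

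Choose a sequence $(y^{(l)})$ in $Y_U^\circ$ that accumulates at every point of $Y_U$. Let $(\tau^{(l)},p^{(l)})$ be an approach step for $y^{(l)}$ with accuracy $1/l$. Its range is a compact subset of $U$, so we can choose $L_l\ge l$ such that the closed $2e^{-\lambda L_l}$-neighborhood of the range lies in $U$.

Form a sequence of steps with the $l$th approach step in position $n_l$, and the generic step in all other positions. Let $n_l$ grow so fast that
\[
\prod_{i\le l}M(p^{(i)})(1+\Lip p^{(i)})\le e^{cn_l/4},\qquad\tau^{(l)}\le n_l/l,\qquad n_{l+1}-n_l>1+L_l+L_{l+1}.
\]
The generic steps contribute $O(e^{cs_n/2})$ to $\beta_n$, apart from the factor $n$, and $n\le s_n$. So the sequence is $c$-tame. Let $\nu$ be the measure from Proposition \ref{prop:slice}. Its support lies in $\supp\sigma$ and has dimension at least $\delta-\eps$. It remains to show that $\omega(x)=Y_U$ when $x=hx_0$ and $h\in\supp\nu$.

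Being a segment of a given step is a closed condition. So by Lemma \ref{lem:chain}(d), $g_{[t_{i-1},t_i]}x$ is a segment of the $i$th step for every $i$. Hence $g_{[t_0,\infty)}x\subset U$, and this ray passes within $1/l$ of $y^{(l)}$ during the $l$th approach step. Thus $Y_U\subset\omega(x)$.

For the reverse inclusion, let $v_-$ be the time at which the $(l-1)$st approach step ends, and $v_+$ the time at which the $(l+1)$st begins. Both points $g_{v_\pm}x$ lie in $Q_T$. Perturb the orbit at time $v_+$ by an element of $B_H(1)$, so that its future lies in $Q_3$. Then perturb it at time $v_-$ by an element of $B_{H^-}(1)$, so that its past lies in $Q_3$. The resulting point $x'$ has $g_tx'\in N_1(Q_3)$ for $t\notin(v_-,v_+)$, and
\begin{equation}\label{eq:shadow}
\dist(g_tx',g_tx)\le e^{-\lambda(v_+-t)}+e^{-\lambda(t-v_-)}\qquad(v_-\le t\le v_+).
\end{equation}
During the generic steps in this interval, $g_tx'\in N_2(Q_T)\subset U$. During the $l$th approach step, $g_tx'\in U$ by the choice of $L_l$. So $Fx'$ lies in a compact subset of $U$. Also $x_*\xrightarrow{Q_4}g_{v_-}x'$ and $g_{v_+}x'\xrightarrow{Q_4}x_*$. Therefore $Fx'\subset Y_U^\circ$.

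Every large time $t$ lies in one of the intervals $[v_-,v_+]$, at a distance from its endpoints that tends to infinity with $t$. By \eqref{eq:shadow}, $\dist(g_tx,Y_U)\to0$, and so $\omega(x)\subset Y_U$.
\end{proof}

\begin{thebibliography}{CNSW}
\small

\bibitem[AGK]{AGK} J.\ An, L.\ Guan and D.\ Kleinbock, \textit{Nondense orbits on homogeneous spaces and applications to geometry and number theory}, Ergodic Theory Dynam.\ Systems {\bf 42} (2022), 1327--1372.

\bibitem[BV]{BV} D.\ Badziahin and S.\ Velani, \textit{Badly approximable points on planar curves and a problem of Davenport}, Math.\ Ann.\ {\bf 359} (2014), 969--1023.

\bibitem[Be]{Be} M.\,B.\ Bekka, \textit{On uniqueness of invariant means}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 126} (1998), 507--514.

\bibitem[BHZ]{BHZ} T.\ B\'enard, W.\ He and H.\ Zhang, \textit{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, preprint (2025), {\tt arXiv:2508.09076}.

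\bibitem[Ber]{Ber} V.\ Beresnevich, \textit{Badly approximable points on manifolds}, Invent.\ Math.\ {\bf 202} (2015), 1199--1240.

\bibitem[BKM]{BKM} V.\ Bernik, D.\ Kleinbock and G.\,A.\ Margulis, \textit{Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions}, Internat.\ Math.\ Res.\ Notices {\bf 2001}, no.\ 9, 453--486.

\bibitem[Br]{Br} M.\ Brin, \textit{Topological transitivity of one class of dynamic systems and flows of frames on manifolds of negative curvature}, Funct.\ Anal.\ Appl.\ {\bf 9} (1975), 8--16.

\bibitem[CNSW]{CNSW} M.\ Christ, A.\ Nagel, E.\,M.\ Stein and S.\ Wainger, \textit{Singular and maximal Radon transforms: analysis and geometry}, Ann.\ of Math.\ {\bf 150} (1999), 489--577.

\bibitem[Da]{Da} S.\,G.\ Dani, \textit{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J.\ Reine Angew.\ Math.\ {\bf 359} (1985), 55--89.

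\bibitem[EKR]{EKR} M.\ Einsiedler, D.\ Kleinbock and A.\ Rao, \textit{Constructing bounded orbits of special types on homogeneous spaces}, arXiv preprint (2025).

\bibitem[Kl]{Kl} D.\ Kleinbock, \textit{Density of the multidimensional Lagrange spectrum}, preprint (2026), {\tt arXiv:2608.30735}.

\bibitem[KM1]{KM1} D.\ Kleinbock and G.\,A.\ Margulis, \textit{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2 {\bf 171} (1996), 141--172.

\bibitem[KM2]{KM2} \bysame, \textit{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann.\ of Math.\ {\bf 148} (1998), 339--360.

\bibitem[KR]{KR} D.\ Kleinbock and A.\ Rao, \textit{A dichotomy phenomenon for bad minus normed Dirichlet}, Mathematika {\bf 69} (2023), 1145--1164.

\bibitem[KW]{KW} D.\ Kleinbock and B.\ Weiss, \textit{Badly approximable vectors on fractals}, Israel J.\ Math.\ {\bf 149} (2005), 137--170.

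\bibitem[KTV]{KTV} S.\ Kristensen, R.\ Thorn and S.\ Velani, \textit{Diophantine approximation and badly approximable sets}, Adv.\ Math.\ {\bf 203} (2006), 132--169.

\bibitem[Mat]{Mat} P.\ Mattila, \textit{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ.\ Press, 1995.

\bibitem[PS]{PS} Y.\ Peres and P.\ Shmerkin, \textit{Resonance between Cantor sets}, Ergodic Theory Dynam.\ Systems {\bf 29} (2009), 201--221.

\bibitem[Sh]{Sh} N.\,A.\ Shah, \textit{Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation}, Invent.\ Math.\ {\bf 177} (2009), 509--532.

\bibitem[SS]{SS} P.\ Shmerkin and V.\ Suomala, \textit{Spatially independent martingales, intersections, and applications}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 251} (2018), no.\ 1195.

\bibitem[Wu]{Wu} C.\ Wu, \textit{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, preprint (2026), {\tt arXiv:2610.24979}.

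\bibitem[Ya]{Ya} L.\ Yang, \textit{Effective version of Ratner's equidistribution theorem for $\SL(3,\R)$}, Ann.\ of Math.\ {\bf 202} (2025); numbering as in {\tt arXiv:2208.02525}.

\end{thebibliography}
\end{document}
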